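# A short proof of convergence for the anisotropic capillary mean curvature type flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Gao and Li proved that a locally constrained anisotropic mean curvature flow takes every star-shaped capillary hypersurface in a half-space to a Wulff cap. We give a short proof in Cartesian coordinates, using the gauge function of the enclosed region. The proof also shows that the convergence is exponential. We then give short proofs of their other three theorems: preservation of convexity, the isoperimetric inequality and the Alexandrov–Fenchel inequalities.

## 1. Statements and previous work

Let $N=n+1$, $e=E_{n+1}$, $\mathbb H=\{x\in\mathbb R^N:x\cdot e\ge0\}$ and $S=\mathbb S^n\cap\mathbb H$. Vectors orthogonal to $e$ are called *horizontal*.

Let $F$ be positive, smooth and positively 1-homogeneous on $\mathbb R^N\setminus\{0\}$, with $D^2F(\xi)$ positive definite on $\xi^\perp$. Fix $\omega_0\in(-F(e),F(-e))$. Put $E=DF(e)/F(e)$ if $\omega_0\le0$ and $E=-DF(-e)/F(-e)$ otherwise, so that $E\cdot e=1$. Define
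$$\Phi(\xi)=F(\xi)+\omega_0E\cdot\xi .$$
Since $-\omega_0E=\lambda\,DF(\pm e)$ with $0\le\lambda<1$, convexity of $F$ gives $\Phi\ge(1-\lambda)F>0$. Thus $\Phi$ is the support function of a smooth convex body $W=\{\gamma\le1\}$, where $\gamma$ is positive and 1-homogeneous. We use the usual duality relations
$$\Phi(D\gamma)=1,\qquad D\Phi(D\gamma(x))=\frac{x}{\gamma(x)},\qquad D\Phi(\xi)\cdot\eta\le\Phi(\eta).\tag{1}$$
Set $L=W\cap\mathbb H$ and $\mathcal C=\partial W\cap\mathbb H$. The capillary Wulff shape $\mathcal W_{r,\omega_0}$ of [DGL] is $r\mathcal C$.

Consider a smooth compact embedded hypersurface $\Sigma\subset\mathbb H$ with $\Sigma\cap\partial\mathbb H=\partial\Sigma\neq\emptyset$. Let $\Omega$ be the closed region it encloses with $\partial\mathbb H$. Write $X$ for the position vector, $\nu$ for the outer unit normal, and $z=D\Phi(\nu)$. We call $\Sigma$ *capillary* if $DF(\nu)\cdot e=-\omega_0$ on $\partial\Sigma$, that is,
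$$z\cdot e=0\quad\text{on }\partial\Sigma .$$
Since $z\cdot\nu=\Phi(\nu)>0$, this forces $\nu\ne\pm e$ on $\partial\Sigma$.

The endomorphism $dz=D^2F(\nu)\,d\nu$ of $T\Sigma$ is diagonalizable over $\mathbb R$. Its eigenvalues $\kappa_i$ are the anisotropic principal curvatures, and $H_k$ is defined by $\prod_i(1+s\kappa_i)=\sum_k\binom nkH_ks^k$. We call $\Sigma$ *star-shaped* if it is the radial graph of a smooth positive function on $S$. We call it *strictly convex* if $\Omega$ is convex and all $\kappa_i>0$.

The flow of [DGL] is the motion of capillary hypersurfaces with normal velocity
$$\partial_tX\cdot\nu=n\,\Phi(\nu)-nH_1\,X\cdot\nu .\tag{2}$$
Tangential motion only changes the parametrization. As usual, solutions are smooth for $t>0$ and of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$.

**Theorem 1 (main theorem).** *For every star-shaped capillary $\Sigma_0$, the flow (2) has a unique solution $\Sigma_t$, $0\le t<\infty$. It stays star-shaped and preserves the enclosed volume. It converges exponentially fast in every $C^m$ to $r_0\mathcal C$, where $r_0^N|L|=|\Omega_0|$.*

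For the next statement, put $\Phi_e=e\cdot D\Phi$ and consider the condition
$$D^2\Phi_e(\xi)(\eta,\eta)\le0\quad\text{whenever}\quad\Phi_e(\xi)=0\ \text{ and }\ D\Phi_e(\xi)\cdot\eta=0.\tag{C}$$
The appendix checks that (C) is exactly Condition 1.1 of [DGL].

**Theorem 2.** *If (C) holds and $\Sigma_0$ in Theorem 1 is strictly convex, then so is every $\Sigma_t$.*

Let $n\ge2$, let $\Gamma=\Omega\cap\partial\mathbb H$, and let $\bar F$ be the support function of $W\cap\partial\mathbb H$ in $\partial\mathbb H$. Let $\bar\nu$ and $\bar H_j$ be the outer normal and the $\bar F$-anisotropic mean curvatures of $\partial\Sigma$ in $\partial\mathbb H$. The quermassintegrals of [DGL] are $\mathcal V_0=|\Omega|$ and, for $1\le k\le n$,
$$N\mathcal V_1=\int_\Sigma F(\nu)+\omega_0|\Gamma|,\qquad N\mathcal V_{k+1}=\int_\Sigma H_kF(\nu)+\frac{\omega_0}n\int_{\partial\Sigma}\bar H_{k-1}\bar F(\bar\nu).$$

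**Theorem 3.** *Let $n\ge2$ and let $\Sigma$ be capillary. Suppose that either*

*(a) $k=1$ and $\Sigma$ is star-shaped, or*

*(b) $1\le k<n$, $\Sigma$ is strictly convex and (C) holds.*

*Then $\mathcal V_k(\mathcal C)=|L|$ and*
$$\left(\frac{\mathcal V_k(\Sigma)}{|L|}\right)^{1/(N-k)}\ge\left(\frac{|\Omega|}{|L|}\right)^{1/N}.\tag{3}$$
*Equality holds if and only if $\Sigma$ is a horizontal translate of some $r\mathcal C$.*

### Previous work

Guan and Li [GuL] introduced the flow for closed isotropic hypersurfaces and proved exponential convergence. Wei and Xiong [WX] treated the closed anisotropic case, and Mei, Wang and Weng [MWW] the isotropic capillary case.

Apart from the exponential rate, Theorems 1–3 are Theorems 1.1–1.4 of Ding, Gao and Li [DGL]. I know of no other proof of Theorems 1 and 2. Gao and Li [GaL] later removed (C) from Theorem 3(b) and proved more general inequalities, by extending the theory of capillary convex bodies in [MWWX].

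### What is new

The contributions are the proofs and the exponential rate.

- **Convergence.** The proof in [DGL] uses the anisotropic Gauss–Codazzi calculus, several evolution equations, barriers and Minkowski formulas. It then extracts a convergent subsequence and identifies the limit by a separate argument. Here one Cartesian identity gives the gradient bound, conservation of volume gives the $C^0$ bound, and one integration by parts gives exponential convergence.
- **Convexity.** The proof in [DGL] uses two-sided mean curvature estimates, the inverse Gauss map and a curvature estimate for a fully nonlinear equation. Here a first-contact argument for a Euclidean Hessian suffices.
- **Inequalities.** All the required integral and variational formulas come from comparing coefficients in Steiner polynomials.

Several ingredients are borrowed. The translated anisotropy $\Phi$ is used for convexity in [DGL, §5.2]. Our function $P$ is the reciprocal of the capillary support function of [MWW, DGL]. The divergence structure of the isotropic flow is familiar from [GuL]. Section 4 follows the idea of Hamilton's tensor maximum principle [H] and Stahl's boundary version [St]. Parallel hypersurfaces are a classical route to Minkowski formulas, used in this setting in [JWXZ].

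No result of these papers is assumed. We use the scalar maximum principle, the Poincaré, interpolation and Newton–Maclaurin inequalities, and the following standard theory, on which [DGL] and [MWW] also rely.

**Parabolic theory.** *Let $a(x,w,p)\in T_xS$ be smooth in $x\in S$, $w>0$ and $p\in T_xS$, with $\partial a/\partial p$ symmetric and positive definite. Consider*
$$w_t=\operatorname{div}_S a(x,w,\nabla w)\ \text{ in }S,\qquad a(x,w,\nabla w)\cdot e=0\ \text{ on }\partial S,$$
*with smooth positive initial data satisfying the boundary condition. There is a unique maximal positive solution on an interval $[0,T^*)$. It is $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$. If $w$, $1/w$ and $|\nabla w|$ are bounded on $[0,T^*)$, then $T^*=\infty$ and every derivative of $w$ is bounded for $t\ge1$.*

See [Lu, §8.5] for local existence, and [L1] and [L2, Ch. XIII] for the gradient Hölder estimate and the subsequent Schauder theory. Stereographic projection identifies $S$ with a Euclidean ball, so these results apply directly.

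## 2. The equation for the gauge function

Write a star-shaped $\Sigma_t$ as $\{u(\cdot,t)=1\}$, where $u>0$ is 1-homogeneous on $\mathbb H\setminus\{0\}$. Then
$$x\cdot Du=u,\qquad D^2u\,x=0,\qquad N|\Omega_t|=\int_Su^{-N}.$$
Define the 0-homogeneous quantities
$$z=D\Phi(Du),\qquad P=\Phi(Du)=z\cdot Du,\qquad A=D^2\Phi(Du),\qquad b=Ae .$$
The matrix $Dz=A\,D^2u$ has image in $Du^\perp$. So the eigenvalues of $u\,Dz$ are $0,\kappa_1,\dots,\kappa_n$, where the $\kappa_i$ are extended to be constant on rays.

On $\Sigma_t$ we have $\nu=Du/|Du|$ and $X\cdot\nu=1/|Du|$, and the normal velocity is $-u_t/|Du|$. Hence (2) reads $u_t=\operatorname{div}z-nP$ on $\{u=1\}$. By homogeneity, the flow is equivalent to
$$u_t=u^2\operatorname{div}z-nuP,\qquad z\cdot e=0\ \text{ on }\partial\mathbb H.\tag{4}$$
Since $P=z\cdot Du$, the equation is a conservation law:
$$\partial_t(u^{-N})=-N\operatorname{div}(u^{-n}z).\tag{5}$$

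If a vector field $Y$ is homogeneous of degree $-n$, its radial part is divergence free. Thus $\operatorname{div}Y=\operatorname{div}_SY^\top$ on $S$, and
$$\int_S\operatorname{div}Y=0\qquad\text{if }Y\cdot e=0\text{ on }\partial S.\tag{6}$$
Also, $D^2\Phi(\xi)\ge0$ has kernel $\mathbb R\xi$, so
$$D^2\Phi(\xi)\text{ is positive definite on }x^\perp\text{ whenever }\xi\cdot x>0.\tag{7}$$
In particular $A$ is positive definite on $x^\perp$, and $b\cdot e>0$ on $\partial S$.

The parabolic theory therefore applies to (5), with
$$w=u^{-N}|_S,\qquad a(x,w,p)=-Nw^{n/N}D\Phi(Nwx-p)^\top .$$
Indeed, $\partial a/\partial p$ is positive definite by (7). Let $u$ be the resulting maximal solution.

## 3. Proof of Theorem 1

**Step 1: the gradient bound.** Write $D_z=z\cdot D$. We have
$$D_zz=A\,D^2u\,z=A\,DP,\qquad \operatorname{div}(D_zz)=D_z\operatorname{div}z+\operatorname{tr}\big((Dz)^2\big).$$
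Since $P_t=D_zu_t$ and $D_zu=P$, equation (4) gives
$$\begin{aligned}P_t&=u^2D_z\operatorname{div}z+2uP\operatorname{div}z-nP^2-nuD_zP\\&=u^2\operatorname{div}(A\,DP)-nuD_zP-\sum_{i=1}^n(\kappa_i-P)^2 .\end{aligned}$$
On $\partial\mathbb H$ the vector $z$ is horizontal, so we may differentiate $z\cdot e=0$ along it:
$$b\cdot DP=e\cdot D_zz=0\qquad\text{on }\partial\mathbb H.\tag{8}$$
By (7), the 0-homogeneous function $P$ is a subsolution of a linear parabolic equation on $S$ without zeroth-order term, and (8) is an oblique boundary condition. By the maximum principle, $\max_SP$ is nonincreasing. As $\Phi>0$, this gives $|Du|\le\Lambda$ with $\Lambda$ independent of $t$.

**Step 2: long-time existence.** By (5) and (6), the volume $|\Omega_t|$ is constant. On $S$ we have $u=x\cdot Du\le\Lambda$.

Let $m=\min_Su(\cdot,t)$. Within distance $m/\Lambda\le1$ of a minimum point we have $u\le2m$. Therefore
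$$N|\Omega_0|=\int_Su^{-n-1}\ge c_n\Big(\frac m\Lambda\Big)^n(2m)^{-n-1}=\frac{c}{m}.$$
So $u$ is bounded below on $S$ by a positive constant independent of $t$. By the parabolic theory, the solution exists for all time, and all its derivatives are bounded on $S\times[1,\infty)$.

Star-shapedness is an open condition. So uniqueness for (5) gives uniqueness for (2) by continuation.

**Step 3: convergence.** Let $r=\gamma/u$. This function is 0-homogeneous and lies between two positive constants. Since $\int_S\gamma^{-N}=N|L|$, the mean of $r^N$ with respect to the weight $\gamma^{-N}$ is $r_0^N$ at all times. Consider the variance
$$I(t)=\int_S(r^N-r_0^N)^2\,\gamma^{-N}.$$
By (5) and (6),
$$I'=-2N\int_S(r^N-r_0^N)\operatorname{div}(u^{-n}z)=2N^2\int_Sr^nu^{-n}\,z\cdot Dr .$$

Put $q=u\,Dr=D\gamma-r\,Du$, which is orthogonal to $x$. By (1) and Taylor's formula,
$$z\cdot q=z\cdot D\gamma-\Phi(r\,Du)\le\Phi(D\gamma)-\Phi(D\gamma-q)\le-c|q|^2 .$$
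In the last step the linear term vanishes, because $D\Phi(D\gamma)\cdot q=x\cdot q/\gamma=0$. The segment from $D\gamma$ to $r\,Du$ stays in a uniformly bounded part of the hyperplane $\{\xi:\xi\cdot x=\gamma(x)\}$. So (7) and compactness give a uniform $c>0$.

The Poincaré inequality on $S$ now yields
$$I'\le-c'\int_S|\nabla r^N|^2\le-c''I .$$
Hence $I$ decays exponentially. Interpolating with the derivative bounds of Step 2, we find that $r\to r_0$ exponentially in every $C^m(S)$. Thus $u\to\gamma/r_0$, which is the gauge function of $r_0\mathcal C$. ∎

## 4. Proof of Theorem 2

Since $D^2u\,x=0$ and $\mathbb R^N=\mathbb Rx\oplus Du^\perp$, strict convexity of $\Sigma_t$ means that $D^2u>0$ on $Du^\perp$. By continuity this holds on some interval $[0,t_0]$ with $t_0>0$. Fix $T>t_0$.

Subscripts will denote derivatives along constant vectors. In particular, $b$ is frozen at the point under consideration. We write $A:B=\operatorname{tr}(AB)$.

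**Boundary identities.** Differentiate $\Phi_e(Du)=0$ on $\partial\mathbb H$ once, and then twice, along a horizontal vector $\tau$:
$$u_{b\tau}=0,\qquad u_{b\tau\tau}=-D^2\Phi_e(Du)(Du_\tau,Du_\tau)\ge0.\tag{9}$$
The inequality is (C) with $\eta=Du_\tau$, which is admissible by the first identity.

Differentiating in time gives $b\cdot Du_t=0$. We also have $u_b=e\cdot A\,Du=0$, and $P_b=0$ by (8). So (4) gives
$$(A:D^2u)_b=0\qquad\text{on }\partial\mathbb H.\tag{10}$$

**The first contact.** Let $g$ be the smooth symmetric form with $gx=0$ whose restriction to $Du^\perp$ is $|x|^{-1}(A|_{Du^\perp})^{-1}$. On $\partial S$ we have $g(b,\tau)=e\cdot\tau=0$ for every horizontal $\tau\in Du^\perp$. Set
$$M=D^2u-\delta g,\qquad\delta=\varepsilon\exp\Big(K\frac{x\cdot e}{|x|}-K't\Big).$$
We will choose $K$ large, then $K'$ large, and finally $\varepsilon>0$ so small that $M>0$ on $Du^\perp$ at time $t_0$. Below, the constants $c,C>0$ and those in $O(\delta)$ depend on $\Phi$ and on the smooth function $u|_{S\times[t_0,T]}$, but not on $K,K',\varepsilon$. The constants $C_K$ may also depend on $K$.

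It suffices to show that $M>0$ on $Du^\perp$ up to time $T$. Suppose not. The form $M$ is homogeneous and $Mx=0$. So there are a first time $t_1\in(t_0,T]$, a point $x\in S$ and a unit vector $v\perp Du(x,t_1)$ with $Mv=0$, while $M\ge0$ on $\mathbb R^N$ at all points for $t_0\le t\le t_1$.

Thus the scalar function $\phi=u_{vv}-\delta g(v,v)$ is nonnegative up to time $t_1$ and vanishes at $(x,t_1)$. At that point,
$$u_v=0,\qquad Du_v=\delta gv=O(\delta),\qquad g(v,v)\ge c.\tag{11}$$

**Case 1: $x\in\partial S$.** Write $v=\tau+sb$ with $\tau\in Du^\perp$ horizontal. We have $M(b,\tau)=0$, so $0=M(\tau,\tau)+s^2M(b,b)$. Since $M\ge0$, we may therefore choose $v$ to be either horizontal or parallel to $b$. In both cases we claim that
$$u_{bvv}\le C\delta .$$

If $v$ is horizontal, this follows from the second identity in (9) and from (11).

If $v$ is parallel to $b$, then $Du_b=O(\delta)$, so (10) gives $A:D^2u_b=O(\delta)$. The form $A-b\otimes b/(b\cdot e)$ is nonnegative by Cauchy–Schwarz, and it annihilates $e$. It is therefore a sum $\sum_i\tau_i\otimes\tau_i$ with all $\tau_i$ horizontal. By (9),
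$$\frac{u_{bbb}}{b\cdot e}=A:D^2u_b-\sum_iu_{b\tau_i\tau_i}\le C\delta,$$
which proves the claim.

Since $b$ points into $\mathbb H$ and $b\cdot e\ge c$, we obtain
$$0\le\phi_b\le C\delta-K\delta\,(b\cdot e)\,g(v,v)\le(C-cK)\delta .$$
This is impossible once $K$ is large.

**Case 2: $x\notin\partial S$.** Here $D\phi=0$, $D^2\phi\ge0$ and $\phi_t\le0$. Put $U=(u,Du)$. Together with (11), these relations give
$$|U_v|+|U_{vv}|\le C_K\delta,\qquad A:D^2u_{vv}\ge-C_K\delta .$$
In the equation $u_t=u^2A:D^2u-nuP$, both $u^2A$ and $uP$ are smooth functions of $U$. Differentiate it twice along $v$. Every term on the right other than $u^2A:D^2u_{vv}$ contains a factor $U_v$ or $U_{vv}$, and its other factors are bounded. Hence $\partial_tu_{vv}\ge-C_K\delta$, and
$$0\ge\phi_t\ge(cK'-C_K)\delta .$$
This is impossible once $K'$ is large. As $T$ was arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 3

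The $\mathcal V_k$ are invariant under horizontal translations. In case (b), place the origin in the relative interior of $\Gamma$. The only supporting hyperplane of $\Omega$ through the origin is then $\partial\mathbb H$, which is nowhere tangent to $\Sigma$. So $X\cdot\nu>0$, and we may assume in both cases that $\Sigma$ is star-shaped.

**Step 1: the Steiner polynomial.** For small $|s|$, the map $X+sz$ parametrizes a star-shaped hypersurface $\Sigma^s$. Its boundary lies in $\partial\mathbb H$ because $z\cdot e=0$ on $\partial\Sigma$. It has the same normal $\nu$, and its area element relative to $\Sigma$ is $J=\sum_k\binom nkH_ks^k$.

Let $p(s)$ be the volume it encloses. The divergence theorem and the first variation of volume give
$$Np(s)=\int_\Sigma\big(X\cdot\nu+s\Phi(\nu)\big)J,\qquad p'(s)=\int_\Sigma\Phi(\nu)J .\tag{12}$$
So $p$ is a polynomial, which we write as $\sum_{k=0}^N\binom NkV_ks^k$. Comparing coefficients in $p'$ and in $Np-sp'$ gives
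$$NV_{k+1}=\int_\Sigma H_k\Phi(\nu),\qquad NV_k=\int_\Sigma H_k\,X\cdot\nu\qquad(0\le k\le n).\tag{13}$$
On $r\mathcal C$ we have $X=rz$. Hence $p(s)=(r+s)^N|L|$ and $V_k(r\mathcal C)=r^{N-k}|L|$.

**Step 2: $V_k=\mathcal V_k$.** Let $\Gamma^s\subset\partial\mathbb H$ be the region bounded by $\partial\Sigma^s$. The divergence theorem for the constant field $E$ gives
$$|\Gamma^s|=\int_\Sigma(E\cdot\nu)J .$$
On $\partial\Sigma$, the point $z$ lies in $W\cap\partial\mathbb H$ and maximizes $y\mapsto y\cdot\nu$ there. It therefore also maximizes $y\mapsto y\cdot\bar\nu$, so $z=D\bar F(\bar\nu)$. The second formula in (12), applied inside $\partial\mathbb H$, gives
$$\frac d{ds}|\Gamma^s|=\int_{\partial\Sigma}\bar F(\bar\nu)\sum_j\binom{n-1}j\bar H_js^j .$$
Comparing coefficients, with $k\binom nk=n\binom{n-1}{k-1}$, we get
$$\int_\Sigma E\cdot\nu=|\Gamma|,\qquad\int_\Sigma H_k\,E\cdot\nu=\frac1n\int_{\partial\Sigma}\bar H_{k-1}\bar F(\bar\nu)\quad(1\le k\le n).$$
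Substituting $\Phi(\nu)=F(\nu)+\omega_0E\cdot\nu$ in (13) shows that $V_k=\mathcal V_k$.

**Step 3: monotonicity.** Run the flow from $\Sigma$. Since $\partial_tz\perp\nu$, the hypersurfaces $\Sigma_t^s$ and $\Sigma_t$ have the same normal velocity at corresponding points. Hence
$$\partial_tp(s)=n\int_{\Sigma_t}\big(\Phi(\nu)-H_1X\cdot\nu\big)J .$$
Comparing coefficients and using (13), we find for $k<n$ that
$$\frac{d\mathcal V_k}{dt}=\frac{n(N-k)}N\int_{\Sigma_t}(H_{k+1}-H_1H_k)\,X\cdot\nu .$$
The Newton–Maclaurin inequality $H_{k+1}\le H_1H_k$ holds if $k=1$ or if all $\kappa_i>0$, with equality only when all $\kappa_i$ are equal. It applies in case (a), and by Theorem 2 it applies in case (b). Theorem 1 now gives
$$\mathcal V_k(\Sigma)\ge\mathcal V_k(r_0\mathcal C)=r_0^{N-k}|L|,$$
which is (3).

**Step 4: equality.** If equality holds, then $\mathcal V_k$ is constant along the flow. So $dz=\kappa\,dX$ on $\Sigma_t$ for each $t>0$, with $\kappa$ a scalar function. Then $d\kappa\wedge dX=0$, and since $n\ge2$, $\kappa$ is constant. By (13), $\kappa=V_1/V_0>0$.

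Thus $z=\kappa X+y_0$ for a constant vector $y_0$, which is horizontal by the boundary condition. So $\kappa\Sigma_t+y_0$ is an open and closed subset of $\mathcal C$, and hence equals $\mathcal C$. Comparing volumes gives $\kappa=1/r_0$. Letting $t\to0$ shows that $\Sigma$ is a horizontal translate of $r_0\mathcal C$. The converse follows from Step 1. ∎

**Remark (removing (C)).** If one admits the classical Alexandrov–Fenchel inequality, which was not used above, Steps 1 and 2 also recover (3) without (C) for all $1\le k\le n$. This case was first proved in [GaL].

Let $\Sigma$ be strictly convex. A negative minimum of $z\cdot e$ would occur at an interior point with $\nu=-e$, which convexity of $\Omega$ excludes. So $z\in L$. For small $s>0$, the point $X+sz$ therefore lies in $\Omega+sL$ and maximizes $y\mapsto y\cdot\nu$ there, with a positive maximum. Hence the radial graph $\Sigma^s$ encloses exactly $\Omega+sL$.

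It follows that the $\mathcal V_k$ are the ordinary mixed volumes of $\Omega$ and $L$. By [Sch, Theorem 7.3.1], the sequence $\log\mathcal V_k$, $0\le k\le N$, is concave. Since $\mathcal V_N=|L|$, this gives (3). Equality for one $k$ makes the sequence affine. Then equality holds in Minkowski's inequality $\mathcal V_1^N\ge|\Omega|^n|L|$, so $\Omega$ and $L$ are homothetic [Sch, Theorem 7.2.1].

## Appendix: (C) is Condition 1.1 of [DGL]

Let $F^0$ be the dual norm of $F$. Take a point $y$ on $\mathcal W=\{F^0=1\}$ with $y\cdot e=-\omega_0$. Let $G$ and $Q$ be the second and third derivatives of $\frac12(F^0)^2$ at $y$. Let $\nu$ be the outer normal of $\mathcal W$ at $y$, and $\mu$ the unit conormal of the horizontal section through $y$. Condition 1.1 requires, for every such $y$ and every horizontal $Y\perp\nu$, that
$$\omega_0G(Y,Y)\le F(\nu)\,(e\cdot\mu)\,Q\big(Y,Y,D^2F(\nu)\mu\big).$$

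Put $\xi=\nu/F(\nu)$ and $B=D^2F(\xi)$. Then $F(\xi)=1$ and $DF(\xi)=y$, and the constraint on $y$ says that $\Phi_e(\xi)=0$. Since $e$ lies in the span of $\mu$ and $\nu$, the right side above is $Q(Y,Y,Be)$.

The gradients of $\frac12F^2$ and $\frac12(F^0)^2$ are inverse maps, and $D^2(\frac12F^2)(\xi)=B+y\otimes y$. Differentiating the inverse relation once and twice gives, for $\eta,\zeta\perp y$,
$$G(B\eta,B\eta)=B(\eta,\eta),\qquad Q(B\eta,B\eta,B\zeta)=-D^3F(\xi)(\eta,\eta,\zeta).$$
Write $Y=B\eta$ with $\eta\perp y$, and take $\zeta=e+\omega_0\xi\perp y$. By homogeneity, $B\zeta=Be$ and $D^3F(\xi)(\cdot,\cdot,\xi)=-B$. Therefore
$$Q(Y,Y,Be)-\omega_0G(Y,Y)=-D^3F(\xi)(\eta,\eta,e)=-D^2\Phi_e(\xi)(\eta,\eta).$$
The vector $Y$ is horizontal exactly when $D\Phi_e(\xi)\cdot\eta=0$. For such $\eta$, adding a multiple of $\xi$ does not change the last expression, so the restriction $\eta\perp y$ may be dropped. Since (C) is invariant under positive rescaling of $\xi$, the two conditions are equivalent.

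## References

- **[DGL]** S. Ding, J. Gao, G. Li, *Anisotropic mean curvature type flow and capillary Alexandrov–Fenchel inequalities*, arXiv:2408.10740.
- **[GaL]** J. Gao, G. Li, *Alexandrov–Fenchel inequalities for convex anisotropic capillary hypersurfaces in the half-space*, arXiv:2507.04796.
- **[GuL]** P. Guan, J. Li, *A mean curvature type flow in space forms*, Int. Math. Res. Not. (2015), 4716–4740.
- **[H]** R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.
- **[JWXZ]** X. Jia, G. Wang, C. Xia, X. Zhang, *Alexandrov's theorem for anisotropic capillary hypersurfaces in the half-space*, Arch. Ration. Mech. Anal. 247 (2023).
- **[L1]** G. Lieberman, *Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions*, Ann. Mat. Pura Appl. 148 (1987), 77–99.
- **[L2]** G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
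- **[Lu]** A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
- **[MWW]** X. Mei, G. Wang, L. Weng, *A constrained mean curvature flow and Alexandrov–Fenchel inequalities*, Int. Math. Res. Not. (2024), 152–174.
- **[MWWX]** X. Mei, G. Wang, L. Weng, C. Xia, *Alexandrov–Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II*, arXiv:2408.13655.
- **[Sch]** R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
- **[St]** A. Stahl, *Convergence of solutions to the mean curvature flow with a Neumann boundary condition*, Calc. Var. Partial Differential Equations 4 (1996), 421–441.
- **[WX]** Y. Wei, C. Xiong, *A volume-preserving anisotropic mean curvature type flow*, Indiana Univ. Math. J. 70 (2021), 881–905.
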